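# S-unit equations in modules: a short proof via Cartier operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Shafrir proved that the solutions of an S-unit equation in a finitely presented module over $\mathbb Z_{/p^e}[X_1^\pm,\dots,X_N^\pm]$ form an effectively $p$-normal set. Their first proof is long, and their second relies on the theorem of Derksen and Masser for fields. We give a short proof that uses only textbook commutative algebra and contains the field case. An injective hull supplies a finite automaton for the solution set. A descending chain of submodules gives a closure property, which we call descent. An elementary induction shows that every automatic set with descent is $p$-normal. We also derive Dong and Shafrir's equivalence between S-unit equations in modules with arbitrary torsion and linear-exponential Diophantine equations.

## 1 Introduction

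An S-unit equation in a field is a linear equation $x_1m_1+\dots+x_Km_K=m_0$ whose unknowns lie in a finitely generated multiplicative group. In characteristic $p$, the Frobenius map produces infinite families of solutions. For instance, $(t+1)^z-t^z=1$ holds in $\mathbb F_p(t)$ whenever $z$ is a power of $p$. Derksen and Masser [DM12, DM15] showed that the exponent vectors of the solutions always form a computable set of the following kind.

**Definition 1.1.** A subset of $\mathbb Z^n$ is *$p$-succinct* if it has the form
$$\{a_0+p^{\ell k_1}a_1+\dots+p^{\ell k_r}a_r+h \mid k_1,\dots,k_r\in\mathbb N,\ h\in H\},\tag{1.1}$$
where $\ell\ge1$, $r\ge 0$, $a_0,\dots,a_r\in\mathbb Q^n$ and $H$ is a subgroup of $\mathbb Z^n$. A finite union of $p$-succinct sets is *$p$-normal*. It is *effectively* $p$-normal if these data can be computed from the input.

Motivated by membership problems in metabelian groups, Dong and Shafrir [DS25] replaced the field by a module. Write $\mathbb Z_{/T}=\mathbb Z/T\mathbb Z$ and $X^a=X_1^{a_1}\cdots X_N^{a_N}$. Given a finitely presented module $\mathcal M$ over $\mathbb Z_{/T}[X_1^\pm,\dots,X_N^\pm]$ and elements $m_0,\dots,m_K\in\mathcal M$, the *S-unit equation* is
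$$X^{z_1}m_1+\dots+X^{z_K}m_K=m_0,\qquad z_1,\dots,z_K\in\mathbb Z^N.\tag{1.2}$$

**Main results and comparison with previous work.** We give new proofs of the two main theorems of [DS25].

**Theorem 1.2.** *If $T=p^e$ is a prime power, then the set of solutions $(z_1,\dots,z_K)\in\mathbb Z^{KN}$ of (1.2) is effectively $p$-normal.*

**Theorem 1.3.** *Let $T=p_1^{e_1}\cdots p_k^{e_k}$, with distinct primes $p_j$ and exponents $e_j\geq 1$. The following problems are Turing equivalent.*

1. *Given an equation (1.2), decide whether it has a solution.*
2. *Given $d\le D$, primes $q_1,\dots,q_d\in\{p_1,\dots,p_k\}$ and a system of integer linear equations in $y_1,\dots,y_D$, decide whether it has an integer solution with $y_j\in q_j^{\mathbb N}$ for all $j\le d$.*

Problem 2 is decidable for $k\le2$ [KLNOW25]. Hence so is Problem 1, as observed in [DS25].

The difficulty lies in Theorem 1.2, for which two proofs were known. The first [DS25] builds an automaton by simultaneous block diagonalization and Hensel lifting of matrices. It then analyses the automaton through separate partition, saturation and symmetrization arguments. The second [DS26] is much shorter. It reduces effectively to local rings, and then to fields by an analogue of Hensel lifting. It finishes by invoking the Derksen–Masser theorem and the closure of $p$-normal sets under intersection.

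The proof below uses none of these results. Its only external inputs are the three standard facts listed in Section 2. It treats all $e$ alike, and it reproves $p$-normality in the field case: take for $\mathcal M$ the submodule of the field generated by the $m_i$. It does not give the explicit bounds of [DM12] or the decomposition into field equations of [DS26]. Our algorithm contains an exhaustive search, and we claim no complexity bound.

Several ideas are borrowed.

- The plan of proving automaticity first and then studying cycles is Derksen's [Der07], as is the use of primary decomposition. Automaticity for S-unit equations was proved in [AB12] for fields and in [Don25] for modules with $e=1$.
- Descent is the symmetrization property of [DS25], which goes back to [Der07, Lemma 8.1] and [DM12, Lemma 12.1]. We prove it by the chain argument of Fitting's lemma.
- Cartier operators on modules, and their relation to injective hulls, are familiar in characteristic $p$ [BB11]. Their contracting property is Anderson's observation [And00].
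- Hawthorne [Haw22] gave a different, model-theoretic criterion relating automatic subsets of $\mathbb Z$ to the $F$-sets of Moosa and Scanlon [MS04].
- The deduction of Theorem 1.3 from Theorem 1.2 follows [DS25].

The new steps are the construction of Cartier operators in characteristic $p^e$ (Lemma 3.8), the short proof of descent, and the criterion that descent alone makes an automatic set $p$-normal (Proposition 3.4).

## 2 Preliminaries

We take $0\in\mathbb N$ and write $\|\cdot\|$ for the maximum norm.

**Rings and modules.** Let $R=\mathbb Z_{/p^e}[X_1^\pm,\dots,X_N^\pm]$. For a prime ideal $\mathfrak p$ and $t\ge1$, call a finitely generated $R$-module *$(\mathfrak p,t)$-coprimary* if $\mathfrak p^t$ annihilates it and every element of $R\setminus\mathfrak p$ acts injectively on it. We use three facts.

- **(F1)** Every finitely generated $R$-module embeds in a finite direct sum of coprimary modules. This is primary decomposition [Eis95, Proposition 3.9 and Theorem 3.10].
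- **(F2)** An Artinian local ring $A$ has a finitely generated module $I$ such that every finitely generated $A$-module embeds in a finite power of $I$. Indeed, the injective hull $I$ of the residue field has finite length, and homomorphisms to $I$ separate the points of any module [Mat86, Theorem 18.6]. For a module of finite length, finitely many homomorphisms suffice.
- **(F3)** In a free $R$-module of finite rank, submodule membership is decidable and syzygies are computable [BCM81]. Hence equality in a finitely presented module is decidable. It is also decidable whether a given matrix defines an injective homomorphism between two such modules.

**$p$-automatic sets.** A *digit* is a vector $\delta\in\mathbb Z^n$ with $\|\delta\|<p$. The *value* of a word $w=\delta_0\cdots\delta_{m-1}$ is $[w]=\sum_i p^i\delta_i$. Every vector of $\mathbb Z^n$ is the value of a word, and appending zero digits does not change the value.

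An *automaton for* $Z\subseteq\mathbb Z^n$ consists of a finite set of states, an initial state $s_0$, a transition map $(s,\delta)\mapsto s\delta$, and sets $Z_s\subseteq\mathbb Z^n$ such that
$$Z_{s_0}=Z,\qquad Z_{s\delta}=\{z\in\mathbb Z^n\mid \delta+pz\in Z_s\}.\tag{2.1}$$
For a word $w$ of $m$ digits it follows that $Z_{sw}=\{z\mid [w]+p^mz\in Z_s\}$. In particular, $[w]\in Z_s$ if and only if $0\in Z_{sw}$. To compute an automaton means to compute $s_0$, the transitions, and the list of states $s$ with $0\in Z_s$. A set that has an automaton is *$p$-automatic*.

## 3 From S-unit equations to linear-exponential equations

### 3.1 Overview and examples

Put $n=KN$. We write a vector $z\in\mathbb Z^n$ as $(z_1,\dots,z_K)$ with $z_i\in\mathbb Z^N$, and we always set $z_0=0$. For a tuple $v=(v_0,\dots,v_K)$ of elements of an $R$-module, let
$$\mathfrak Z(v)=\Big\{z\in\mathbb Z^n\ \Big|\ \sum_{i=0}^K X^{z_i}v_i=0\Big\}.$$
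The solution set of (1.2) is $\mathfrak Z=\mathfrak Z(-m_0,m_1,\dots,m_K)$. It does not change if $\mathcal M$ is embedded in a larger module.

**Definition 3.1.** A set $Z\subseteq\mathbb Z^n$ has *descent* if there is a *threshold* $L\ge1$ with the following property. For every $q=p^\ell$ with $\ell\ge1$, and all $a,b\in\mathbb Q^n$ with $(q-1)a\in\mathbb Z^n$,
$$b+q^ka\in Z\ \text{ for all large }k\quad\Longrightarrow\quad b+q^ka\in Z\ \text{ for all }k\ge L.$$

Theorem 1.2 follows at once from the next three propositions.

**Proposition 3.2.** *One can compute an automaton for $\mathfrak Z$.*

**Proposition 3.3.** *The set $\mathfrak Z$ has descent.*

**Proposition 3.4.** *Every $p$-automatic set with descent is $p$-normal. A $p$-normal description can be computed from an automaton alone, without knowing a threshold.*

Theorem 1.2 in turn gives one half of Theorem 1.3.

**Corollary 3.5.** *Problem 1 reduces to Problem 2.*

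*Proof.* By the Chinese remainder theorem, $\mathcal M\cong\bigoplus_j\mathcal M/p_j^{e_j}\mathcal M$. So the solution set is the intersection over $j$ of effectively $p_j$-normal sets. It suffices to decide finitely many questions of the form $P_1\cap\dots\cap P_k\ne\emptyset$, with $P_j$ a $p_j$-succinct set.

A power $y$ of $p$ is a power of $p^\ell$ exactly when $p^\ell-1$ divides $y-1$. Membership of $z$ in (1.1) is therefore expressed by
$$z=a_0+\sum_i y_ia_i+\sum_j x_jh_j,\qquad y_i-1=(p^\ell-1)x_i',\qquad y_i\in p^{\mathbb N},$$
where the $h_j$ generate $H$ and $x_j,x'_i$ are integer unknowns. Joining these systems and clearing denominators gives an instance of Problem 2. ∎

Our main tool is the ring endomorphism $\varphi$ of $R$ defined by $\varphi(X^a)=X^{pa}$.

**Example 3.6.** Let $R=\mathbb Z_{/4}[X^\pm,Y^\pm]$, $f=Y-X-1$ and $\mathcal M=R/\langle f\rangle$. Since $\varphi(f)\equiv 2X\pmod f$, the map $\varphi$ does not act on $\mathcal M$. It does preserve the prime ideal $\mathfrak p=\langle 2,f\rangle$, and $\mathfrak p^2\mathcal M=0$. Thus $\mathcal M$ is a module over the ring $R/\mathfrak p^2$, on which $\varphi$ acts. The proof needs no action of $\varphi$ on the module itself.

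### 3.2 Localization

For an $R$-module $\mathcal N$, let $\varphi_*\mathcal N$ be the same abelian group with $f\in R$ acting as $\varphi(f)$. The ring $R$ is free over $\varphi(R)$, with basis $X^b$ for $b\in\{0,\dots,p-1\}^N$. So $\varphi_*\mathcal N$ is finitely generated whenever $\mathcal N$ is.

**Lemma 3.7.** *Let $\mathcal N$ be $(\mathfrak p,t)$-coprimary, and let $A=R_{\mathfrak p}/\mathfrak p^tR_{\mathfrak p}$.*

1. *The ring $A$ is Artinian local, and $\mathcal N$ embeds in the finitely generated $A$-module $\mathcal N_{\mathfrak p}$.*
2. *The map $\varphi$ induces a ring endomorphism of $A$.*
3. *The module $\varphi_*\mathcal N$ is $(\mathfrak p,t)$-coprimary.*

*Proof.* Part 1 holds because $A$ is Noetherian local with nilpotent maximal ideal, and $R\setminus\mathfrak p$ acts injectively on $\mathcal N$. As $p$ is nilpotent, it lies in $\mathfrak p$. Since $\varphi(f)\equiv f^p\pmod p$, we have $\varphi(f)\in\mathfrak p$ if and only if $f\in\mathfrak p$. Hence $\varphi$ maps each of $\mathfrak p^t$ and $R\setminus\mathfrak p$ into itself, which gives parts 2 and 3. ∎

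### 3.3 Cartier operators

In $R$ itself, an equation splits into several when monomials are sorted by their exponents modulo $p$. The next lemma provides such a splitting for every module, after enlarging it.

**Lemma 3.8.** *One can compute a finitely presented $R$-module $\mathcal E$, an embedding $\mathcal M\hookrightarrow\mathcal E$, and additive maps $C_1,\dots,C_J\colon\mathcal E\to\mathcal E$ such that*
$$C_j(\varphi(f)x)=f\,C_j(x)\quad(f\in R,\ x\in\mathcal E),\qquad\quad \bigcap_j\ker C_j=0.\tag{3.1}$$

*Proof.* Condition (3.1) says that $(C_1,\dots,C_J)$ is an embedding of $R$-modules $\varphi_*\mathcal E\hookrightarrow\mathcal E^J$.

*Existence.* The required property passes to submodules and finite direct sums of modules $\mathcal M$. By (F1), we may thus assume that $\mathcal M$ is $(\mathfrak p,t)$-coprimary. Take $A$ as in Lemma 3.7 and $I$ as in (F2). Let $\mathcal E_0\subseteq I$ be the $R$-span of a finite set of $A$-generators of $I$. It is $(\mathfrak p,t)$-coprimary.

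Every $(\mathfrak p,t)$-coprimary module $\mathcal N$ embeds in a finite power of $\mathcal E_0$. Indeed, $\mathcal N\subseteq\mathcal N_{\mathfrak p}$ embeds in some $I^m$. A common denominator $g\notin\mathfrak p$ multiplies the images of the finitely many generators of $\mathcal N$ into $\mathcal E_0^m$. Multiplication by $g$ is injective on $I^m$, which proves the claim.

So $\mathcal M$ embeds in $\mathcal E=\mathcal E_0^m$ for some $m\ge1$. By Lemma 3.7, $\varphi_*\mathcal E$ is again $(\mathfrak p,t)$-coprimary. It therefore embeds in some $\mathcal E_0^J\subseteq\mathcal E^J$.

*Computation.* A presentation $\mathcal E=R^d/\langle w_1,\dots,w_m\rangle$ gives a presentation of $\varphi_*\mathcal E$: it is the quotient of $\varphi_*R^d\cong R^{dp^N}$ by the relations $X^bw_i$ with $b\in\{0,\dots,p-1\}^N$. Enumerate all presentations $\mathcal E$, all $J$, and all pairs of matrices over $R$. Use (F3) to test whether the matrices define embeddings $\mathcal M\to\mathcal E$ and $\varphi_*\mathcal E\to\mathcal E^J$. By the existence part, this search terminates. ∎

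### 3.4 The automaton

*Proof of Proposition 3.2.* We work in the module $\mathcal E$ of Lemma 3.8, with generators $\epsilon_1,\dots,\epsilon_d$. For $\gamma\in\mathbb N$, let $B_\gamma$ be the additive group generated by the elements $X^a\epsilon_i$ with $\|a\|\le\gamma$. It is finite, since $p^e\mathcal E=0$. Choose $\gamma$ so that $B_\gamma$ contains $m_0,\dots,m_K$ and all the elements $C_j(X^b\epsilon_i)$ with $\|b\|<p$. Put $B=B_{2\gamma}$. We claim that
$$C_j(X^cB)\subseteq B\qquad\text{for all }j\text{ and all }c\in\mathbb Z^N\text{ with }\|c\|<p.\tag{3.2}$$
Let $\|a\|\le2\gamma$. Dividing by $p$ and rounding towards zero, write $a+c=pa'+b$ with $\|b\|<p$ and $\|a'\|\le\|a+c\|/p<\gamma+1$. Then
$$C_j(X^{a+c}\epsilon_i)=X^{a'}C_j(X^b\epsilon_i)\in X^{a'}B_\gamma\subseteq B,$$
and (3.2) follows by additivity.

The states of the automaton are the subsets $s\subseteq B^{K+1}$, with $Z_s=\bigcap_{v\in s}\mathfrak Z(v)$. The initial state is $\{(-m_0,m_1,\dots,m_K)\}$. For a digit $\delta=(\delta_1,\dots,\delta_K)$, with $\delta_0=0$ as usual, put
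$$s\delta=\Big\{\big(C_j(X^{\delta_0}v_0),\dots,C_j(X^{\delta_K}v_K)\big)\ \Big|\ v\in s,\ 1\le j\le J\Big\}.$$
This is a state by (3.2). By (3.1),
$$C_j\Big(\sum_i X^{\delta_i+pz_i}v_i\Big)=\sum_i X^{z_i}\,C_j(X^{\delta_i}v_i),$$
and an element of $\mathcal E$ is zero exactly when all the $C_j$ vanish on it. This proves (2.1). By (F3), we can list $B$, compute the transitions, and test whether $0\in Z_s$. ∎

### 3.5 Descent

*Proof of Proposition 3.3.* Descent is preserved by finite intersections: take the largest threshold. By (F1), we may thus assume that $\mathcal M$ is $(\mathfrak p,t)$-coprimary. Let $A$ be as in Lemma 3.7, and let $L$ be the length of the $A$-module $A^{K+1}$.

Let $q=p^\ell$, $a$ and $b$ be as in Definition 3.1, and suppose that $x(k)=b+q^ka$ lies in $\mathfrak Z$ for all large $k$. Consecutive terms differ by integer vectors, so every $x(k)$ is integral. Moreover $x(k+1)=c+q\,x(k)$, where $c=(1-q)b\in\mathbb Z^n$. The vectors
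$$y(k)=\big(X^{x(k)_0},\dots,X^{x(k)_K}\big)\in A^{K+1}$$
therefore satisfy $y(k+1)=\psi(y(k))$, where $\psi(y)=\big(X^{c_i}\varphi^\ell(y_i)\big)_{0\le i\le K}$. The map $\psi$ is additive, and $\psi(fy)=\varphi^\ell(f)\psi(y)$ for $f\in A$.

Let $U_j$ be the $A$-span of $\{y(k)\mid k\ge j\}$. Then $U_{j+1}$ is the $A$-span of $\psi(U_j)$. So once two consecutive terms of the chain $U_0\supseteq U_1\supseteq\cdots$ agree, all later terms agree. There are at most $L$ strict inclusions, so $U_j=U_L$ for all $j\ge L$.

The $A$-linear map $A^{K+1}\to\mathcal M_{\mathfrak p}$ given by $y\mapsto-y_0m_0+y_1m_1+\dots+y_Km_K$ vanishes on $U_j$ for large $j$. Hence it vanishes on $U_L$. Since $\mathcal M\subseteq\mathcal M_{\mathfrak p}$, this means that $x(k)\in\mathfrak Z$ for all $k\ge L$. ∎

### 3.6 From automatic sets to normal sets

*Proof of Proposition 3.4.* Fix an automaton for a set $Z\subseteq\mathbb Z^n$ that has descent with threshold $L$.

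**Step 1: choice of base.** Consider the relation "$s'=sw$ for some word $w$ of $\ell$ digits". It is the $\ell$-th power of the one-digit relation, in the finite monoid of binary relations on the states. We can therefore compute an $\ell\ge1$ for which it is idempotent. Denote this relation by $s\to s'$, put $q=p^\ell$, and call a word of $\ell$ digits a *letter*. From now on all words are made of letters. By idempotence, for each $m\ge1$,
$$s\to s'\iff s'=sw\text{ for some word }w\text{ of }m\text{ letters}.\tag{3.3}$$
In particular, $\to$ is transitive.

Call a set *good* if it is a finite union of $p$-succinct sets (1.1) with this value of $\ell$. Good sets are preserved by finite unions and by the maps $z\mapsto b+q^mz$ with $b\in\mathbb Z^n$ and $m\in\mathbb N$. For every state $s$,
$$Z_s=\bigcup_{u\text{ a letter}}\big([u]+qZ_{su}\big).\tag{3.4}$$
So it suffices to show that $Z_s$ is good whenever $s_0\to s$.

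For such a state, descent holds with no threshold. That is, if $a,b\in\mathbb Q^n$ and $(q-1)a\in\mathbb Z^n$, then
$$b+q^ka\in Z_s\ \text{ for all large }k\quad\Longrightarrow\quad b+q^ka\in Z_s\ \text{ for all }k\ge0.\tag{D}$$
Indeed, by (3.3) we have $s=s_0w$ for a word $w$ of $L$ letters. Then $b+q^ka\in Z_s$ is equivalent to $([w]+q^Lb)+q^{k+L}a\in Z$, and we apply descent for $Z$.

We use induction on the size of $\{s\}\cup\{s'\mid s\to s'\}$. Call $s'$ *lower* if $s\to s'$ but not $s'\to s$. For a lower state this size is smaller, so $Z_{s'}$ is good. If $s\to s$ fails, then every successor of $s$ is lower, and (3.4) shows that $Z_s$ is good.

Assume therefore that $sc=s$ for some letter $c$. The map $g(z)=[c]+qz$ sends $Z_s$ into itself. With $\omega=[c]/(1-q)$, its iterates are
$$g^k(z)=[c^k]+q^kz=\omega+q^k(z-\omega).$$

**Step 2: loops give translations.** Let $H$ be the group generated by the vectors $[w]-[c^3]$, where $w$ ranges over the three-letter words with $sw=s$. We claim that
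$$Z_s+H=Z_s.\tag{3.5}$$
Let $h=[w]-[c^3]$ be a generator and let $z\in Z_s$. For $k\ge3$, the word $wc^{k-3}$ leads from $s$ to $s$. Hence $Z_s$ contains
$$[wc^{k-3}]+q^kz=h+\omega+q^k(z-\omega).$$
As $(q-1)(z-\omega)$ is integral, (D) lets us put $k=0$. This gives $z+h\in Z_s$.

Iterating, $z-2h+q^kh\in Z_s$ for all $k\ge1$. By (D) we may again put $k=0$, which gives $z-h\in Z_s$. This proves (3.5).

**Step 3: reduction to lower states.** Let $Y\subseteq Z_s$ be the union of the following sets:

- the singletons $\{[u]\}$, where $u$ is a letter and $[u]\in Z_s$;
- the sets $[u]+q^2Z_{su}$, where $u$ is a two-letter word and $su$ is lower.

By induction, $Y$ is good. We claim that
$$Z_s\subseteq H+\bigcup_{k\in\mathbb N}g^k(Y).\tag{3.6}$$
Write $z\in Z_s$ as the value of a nonempty word, and use induction on its number of letters. If there is one letter, then $z\in Y$. Otherwise $z=[uw]$, where $u$ has two letters. If $su$ is lower, then again $z\in Y$.

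In the remaining case $s\to su\to s$. Choose letters $d$ and $d'$ with $sd=su$ and $sud'=s$. Both $ud'$ and $cdd'$ lead from $s$ to $s$, so $[u]-[cd]=[ud']-[cdd']$ lies in $H$. Therefore
$$z\in H+[cdw]=H+g([dw]).$$
The word $dw$ is shorter than $uw$, and $[dw]\in Z_s$ because $sdw=suw$. The induction hypothesis applies to $[dw]$, and (3.6) follows because $g(x+H)\subseteq g(x)+H$ for all $x$.

**Step 4: making the exponents independent.** Let
$$P=\{a_0+q^{k_1}a_1+\dots+q^{k_r}a_r\mid k_1,\dots,k_r\in\mathbb N\}+H'$$
be one of the finitely many succinct sets whose union is $Y$. Since $P\subseteq\mathbb Z^n$, the vectors $(q-1)a_1,\dots,(q-1)a_r$ are integral. Define
$$P^*=\{\omega+q^k(a_0-\omega)+q^{k_1}a_1+\dots+q^{k_r}a_r\mid k,k_1,\dots,k_r\in\mathbb N\}+H'+H.$$
The formula for $g^k$ shows that $H+g^k(P)\subseteq P^*$ for every $k$.

We claim that $P^*\subseteq Z_s$. Fix $k\in\mathbb N$ and $h'\in H'$. Whenever $k_1,\dots,k_{r+1}\ge k$, the vector
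$$\omega+q^k(a_0-\omega)+q^{k_1}a_1+\dots+q^{k_r}a_r+q^{k_{r+1}}h'$$
lies in $g^k(P)\subseteq Z_s$. Applying (D) to $k_1,\dots,k_{r+1}$ in turn removes these lower bounds one at a time. Now take $k_{r+1}=0$ and use (3.5). This proves the claim.

In particular $P^*\subseteq\mathbb Z^n$, so $P^*$ is $p$-succinct. By (3.6), $Z_s$ is the union of the finitely many sets $P^*$, and is therefore good.

Finally, $\ell$, $c$, $H$, $Y$ and the sets $P^*$ were all constructed explicitly from the automaton. The threshold $L$ was used only to justify (D). ∎

This completes the proof of Theorem 1.2.

**Remark 3.9.** About the maps $z\mapsto z_i$, we used only that they are linear and do not increase $\|\cdot\|$. The same proof therefore applies to $\sum_iX^{\lambda_i(z)}v_i=0$ for any such maps $\lambda_i\colon\mathbb Z^n\to\mathbb Z^N$. Taking for $\lambda_i$ the inclusion of the $i$-th block of coordinates gives the formulation for linear-exponential maps used in [DS26].

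## 4 From linear-exponential equations to S-unit equations

It remains to reduce Problem 2 to Problem 1. We may assume $T>1$, since otherwise both problems are decidable. As in [DS25], powers of a prime are encoded by Derksen's example [Der07].

**Lemma 4.1.** *Let $q$ be a prime and $y\in\mathbb Z$. Then $(t+1)^y-t^y=1$ holds in $\mathbb F_q(t)$ if and only if $y\in q^{\mathbb N}$.*

*Proof.* The left side has a pole at $t=0$ if $y<0$, and it vanishes if $y=0$. Let $y=q^my'>0$ with $q\nmid y'$. Since the Frobenius map is injective, the equation is equivalent to $(t+1)^{y'}=t^{y'}+1$. This holds for $y'=1$. For $y'>1$, the coefficients of $t$ on the two sides differ. ∎

*Proof of Theorem 1.3.* One reduction is Corollary 3.5. For the other, take an instance of Problem 2 and solve its linear system over $\mathbb Z$. If there is no solution, we are done. Otherwise the solutions form a computable coset $y^0+\Lambda_0\subseteq\mathbb Z^D$.

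Let $R'=\mathbb Z_{/T}[X_1^\pm,\dots,X_{2D}^\pm]$ and $K=2$. Finitely many equations (1.2) in the same unknowns $z_1,z_2$ amount to one equation in the direct sum of their modules. So it suffices to construct a system of such equations.

For a subgroup $\Lambda\le\mathbb Z^{2D}$, let $R'_\Lambda$ be the quotient of $R'$ by the elements $X^h-1$, where $h$ runs over a basis of $\Lambda$. This is the group ring of $\mathbb Z^{2D}/\Lambda$. Thus $X^a=X^{a'}$ holds in $R'_\Lambda$ exactly when $a-a'\in\Lambda$. With $\Delta=\{(y,-y)\mid y\in\mathbb Z^D\}$, impose
$$X^{z_1}=X^{(y^0,0)}\ \text{ in }R'_{\Lambda_0\times0},\qquad X^{z_2}=1\ \text{ in }R'_{0\times\mathbb Z^D},\qquad X^{z_1}-X^{z_2}=0\ \text{ in }R'_\Delta.$$
These equations say precisely that $z_1=(y,0)$ and $z_2=(0,y)$ for some $y\in y^0+\Lambda_0$.

For each $j\le d$, also impose $X^{z_2}-X^{z_1}=1$ in
$$R'\big/\big\langle q_j,\ X_{D+j}-X_j-1,\ X_i-1\ (i\ne j,D+j)\big\rangle\ \cong\ \mathbb F_{q_j}[t,t^{-1},(t+1)^{-1}],$$
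where $t$ is the image of $X_j$. This equation reads $(t+1)^{y_j}-t^{y_j}=1$, which by Lemma 4.1 means $y_j\in q_j^{\mathbb N}$. Hence the whole system is solvable if and only if the given instance is. ∎
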